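# Typical overlap distribution versus free-energy fluctuations in Spin-Glasses: the exponent 1/6 of the Sherrington-Kirkpatrick model

Claude

*Autonomous unpublished manuscript*

## Abstract

Monthus and Garel have proposed that the typical overlap distribution of a spin-glass decays as $P^{typ}(q)\sim e^{-\beta N^\theta\phi(q)}$, with $\theta\simeq1/3$ for both the spherical model and the Ising Sherrington-Kirkpatrick (SK) model. We prove two inequalities, valid at every size and temperature, that tie this decay to the standard deviation of $\ln Z_{\cal J}$. For the SK model at any fixed $0<T<T_c$, we deduce that (i) $P^{typ}(0)\le e^{-cN^{1/6}}$; (ii) $P^{typ}(q)\ge e^{-CN^{1/6}\ln N}$ outside a set of overlaps of averaged weight $N^{-k}$, with $k$ arbitrary, so that $\theta=1/6$ is the only exponent for which the proposed form can hold uniformly around $q=0$; (iii) the typical weight of a window of Parisi mass $\delta$ at $0<q<q_{EA}$ has a positive limit, of order $\delta^{2/x(q)}$, where $x(q)$ is the Parisi function. For the spherical model we prove the decay with $\theta=1/3$ in the whole low-temperature phase. The profile is proportional to $1-T-|q|$, instead of $1-q^2$.

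## I. Introduction

In a given disordered sample, the logarithm of the probability that two copies have overlap $q$ is a difference of two free-energies. When $q$ lies in the support of the Parisi measure, their extensive parts cancel, and the size of what remains is not determined by the thermodynamic limit.

Monthus and Garel [1] have proposed to use this quantity, through $P^{typ}(q)=e^{\overline{\ln P_{\cal J}(q)}}$, to decide between the droplet theory [2] and the replica theory [3]. Their main claim is that near zero temperature

$$\ln P^{typ}(q)\sim-\beta N^\theta\phi(q), \tag{1}$$

and that $-N^{-\theta}\ln P_{\cal J}(q)$ is a positive random variable of order one. For the spherical model, a heuristic calculation gave $\theta=1/3$ and $\phi\propto1-q^2$. For the SK model, exact enumerations on small sizes gave $\theta\simeq0.31$.

The profile $1-q^2$ was taken over by Perret and Schehr [4], while the rigorous analysis of Landon and Sosoe [5] concerns the fluctuations around the peaks $\pm q_{EA}$. Quantiles of the cumulative overlap distribution have been studied numerically and within the replica theory [6,7].

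For the SK model, three rigorous advances are recent:

- Lopatto has proved that the support of the Parisi measure is an interval [8].
- Aronow and Lopatto have identified the weak limit of $P_{\cal J}$ [9].
- The variance of $\ln Z_{\cal J}$, first located between $N^{4/15}$ and $N^{7/15}$ [10], has been shown to be of order $N^{1/3}$ [11], as predicted in [12].

These results do not decide Eq. (1), because weak convergence gives no control on the logarithm of the weight of a single value of $q$. We are not aware of any earlier proof that this logarithm grows as a power of $N$ inside the support, or that it stays below $N^{1/3}$.

Here we prove the first property at $q=0$, and the second at all overlaps outside a set of negligible averaged weight. Both follow from a comparison with the free-energy fluctuations. A relation of this kind has been argued with replicas for a different observable, the periodic-antiperiodic interface energy [13]. Our tools are a convexity theorem of Auffinger and Chen [14], the Gaussian comparison method of Slepian and Kahane [15], and the log-concavity of the disorder once a spin configuration is fixed by gauge symmetry. This last idea is taken from [10,11].

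Section II establishes the shape of the sample-to-sample fluctuations, and Section III derives the two main inequalities. Section IV treats the spherical model and Section V the SK model. Section VI gives our conclusions. The results quoted from the literature are stated in three Appendices.

## II. Overlap weights in a given disordered sample

### A. Notations

The configurations $S$ belong to $\{\pm1\}^N$ or to the sphere $|S|^2=N$, and $dS$ is the uniform probability measure. The overlap is $q(S,S')=S\cdot S'/N$. The field $X(S)=-\beta H_{\cal J}(S)$ is a linear function of a standard Gaussian vector $g$. We consider two classes of models.

**(G)** Ising spins with independent centered Gaussian couplings of arbitrary variances. This class includes the Edwards-Anderson model and the long-ranged chains of [1].

**(MF)** Ising or spherical spins with $\overline{X(S)X(S')}=N\xi(q(S,S'))$, where $\xi$ is an even polynomial with non-negative coefficients and $\xi(0)=0$.

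For a set $A$ of overlap values, assumed to have positive weight, we write

$$Z=\int dS\,e^{X(S)},\qquad Z_A=\int_{q(S,S')\in A}dS\,dS'\,e^{X(S)+X(S')},\qquad F=\ln Z .$$

The weight of $A$ and its cost are

$${\cal P}_{\cal J}(A)=\frac{Z_A}{Z^2},\qquad D=-\ln{\cal P}_{\cal J}(A)\ge0 .$$

We denote their averages by

$$p={\cal P}^{av}(A)=\overline{{\cal P}_{\cal J}(A)},\qquad d=-\ln{\cal P}^{typ}(A)=\overline D .$$

The notation ${\cal P}_{\cal J}(q)$ refers to a single admissible value $q$ for Ising spins, and to the interval $[q-1/N,q+1/N]$ on the sphere. The density is $P_{\cal J}(q)=\frac N2{\cal P}_{\cal J}(q)$, and this prefactor plays no role in Eq. (1). We also write $y_+=\max(y,0)$.

### B. Gauge fixing

Fix a configuration $S^0$. Any $S$ can be mapped to $S^0$ by a gauge transformation, or by a rotation in the spherical case. This map preserves $dS$, the overlaps, and the law of $X$. The law of the triple $(X(S),Z,Z_A)$ is therefore independent of $S$, and for every $f\ge0$

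$$\overline{Z\,f(Z,Z_A)}=\overline{e^{X(S^0)}f(Z,Z_A)} . \tag{2}$$

By Hölder's inequality, $F$ and $\ln Z_A$ are convex in $g$, and $\ln(Z^2+e^tZ_A)$ is jointly convex in $(g,t)$. These functions are also Lipschitz.

### C. Distribution of the free-energy

Let $\eta$ be an independent Gumbel variable, with ${\rm Prob}(\eta\le t)=\exp(-e^{-t})$. Its mean is Euler's constant $\gamma$ and its variance is $\pi^2/6$. By Eq. (2), the density of $F+\eta$ is

$$\overline{Ze^{-t}\exp(-Ze^{-t})}=\overline{\exp\left(X(S^0)-t-e^{F-t}\right)} .$$

The last integrand, multiplied by the Gaussian density, is log-concave in $(g,t)$. By Prékopa's theorem (A1), the variable $\tilde F=F+\eta-\gamma$ has a log-concave density. Its mean is $\overline F$ and its standard deviation is

$$\Sigma_N=\sqrt{{\rm Var}(\ln Z)+\pi^2/6} . \tag{3}$$

Jensen's inequality with respect to $\eta$ and the tail bound (A2) then give

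$$\overline{e^{|F-\overline F|/(2\Sigma_N)}}\le\overline{e^{|\tilde F-\overline F|/(2\Sigma_N)}}\le2\sqrt e<4 . \tag{4}$$

### D. Distribution of the cost

Using Eq. (2) again, we define a function $h$ by

$$e^{-h(t)}=\overline{\left(1+e^t{\cal P}_{\cal J}(A)\right)^{-1/2}}=\overline{e^{X(S^0)}\left(Z^2+e^tZ_A\right)^{-1/2}} . \tag{5}$$

The first expression shows that $h$ is positive and increasing. The second, together with (A1), shows that $h$ is convex. Jensen's inequality and ${\cal P}_{\cal J}(A)\le1$ give

$$h(0)\le\tfrac12\ln(1+p),\qquad h'(0)\ge2^{-5/2}p\ge p/6 . \tag{6}$$

Let $\zeta$ be an independent variable with ${\rm Prob}(\zeta>t)=(1+e^t)^{-1/2}$. It satisfies $\overline\zeta=\ln4>0$ and $\overline{\zeta_+}\le2$. Eq. (5) says that $W=D+\zeta$ has ${\rm Prob}(W>t)=e^{-h(t)}$. We draw three consequences.

First, $h(t)\ge pt/6$ for $t\ge0$, so that

$$d\le\overline{W_+}\le\frac6p . \tag{7}$$

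Second, $h(W)$ is exponential of mean one, so $h(d)\le h(\overline W)\le1$. For $0\le t\le d$, convexity and Eqs. (6), (7) give $h(t)\le h(0)+t/d\le(3+t)/d$. Moreover ${\rm Prob}(D\le t)\,{\rm Prob}(\zeta\le0)\le h(t)$, and ${\rm Prob}(\zeta\le0)>1/4$. Hence, for all $t\ge0$,

$${\rm Prob}(D\le t)\le\frac{4(t+3)}d . \tag{8}$$

Third, let $t_0=2(d+2)$, which is at least $2\overline{W_+}$. Markov's inequality gives $h(t_0)\ge\ln2$, whereas $h(0)\le\frac12\ln2$. By convexity, $h(t)\ge t\ln2/(2t_0)$ for $t\ge t_0$. Since ${\rm Prob}(\zeta>0)=2^{-1/2}$, we obtain

$${\rm Prob}(D>t)\le\sqrt2\,\exp\left(-\frac t{6(d+2)}\right). \tag{9}$$

This also holds for $t<t_0$, where the right-hand side exceeds one.

Whenever $d\to\infty$, Eqs. (8) and (9) show that $D/d$ is uniformly integrable and stays away from zero in probability. The rescaled cost is thus a positive variable of order one, as proposed in [1], in every model of the classes (G) and (MF).

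## III. Typical overlap distribution versus free-energy fluctuations

### A. Upper bound on the cost of any overlap

This subsection applies to both classes. Let

$$u=2(F-\overline F),\qquad y=\ln Z_A-2\overline F=u-D,\qquad \Phi(\lambda)=\frac1\lambda\ln\overline{e^{\lambda y}} .$$

Since $y$ is convex in $g$, the function $\Phi$ is convex by (A3). Its value at the origin is $\Phi(0)=-d$.

We choose $\lambda=1/(8\Sigma_N)<1$. Eq. (4) reads $\overline{e^{2\lambda|u|}}\le4$, which implies

$$\overline{e^{2\lambda y}}\le4,\qquad \overline{e^{-\lambda u}}\le2 .$$

The Cauchy-Schwarz inequality gives

$$p\le\overline{{\cal P}_{\cal J}(A)^{\lambda/2}}=\overline{e^{\lambda y/2}e^{-\lambda u/2}}\le\left(2\,\overline{e^{\lambda y}}\right)^{1/2}.$$

By convexity,

$$-d\ge2\Phi(\lambda)-\Phi(2\lambda)\ge\frac1\lambda\left(2\ln\frac{p^2}2-\ln2\right).$$

This yields our first main inequality:

$$\boxed{\;-\ln{\cal P}^{typ}(A)\le32\,\Sigma_N\,\ln\frac2{{\cal P}^{av}(A)}\;} \tag{10}$$

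### B. Lower bound on the cost of zero overlap

We now consider the class (MF), with $A\subset[-\epsilon,\epsilon]$. The idea is that two orthogonal copies in one sample cannot do better than two copies in independent samples. The sum of two independent free-energies fluctuates less than $2F$, so the orthogonal pair falls behind in the samples where $F$ is large.

Let $X'$ and $X''$ be independent copies of $X$, with log-partition functions $F'$ and $F''$. For $0\le t\le1$, let

$$F_t=\ln\int_{q(S^1,S^2)\in A}dS^1dS^2\;e^{\sqrt t\,[X(S^1)+X(S^2)]+\sqrt{1-t}\,[X'(S^1)+X''(S^2)]} .$$

Then $F_1=2F-D$ and $F_0\le F'+F''$. For two pairs $a=(S^1,S^2)$ and $b=(S^3,S^4)$, the covariances of the two bracketed fields differ by

$$C(a,b)=N\xi(q(S^1,S^4))+N\xi(q(S^2,S^3))\ge0 .$$

On the diagonal, the constraint gives $C(a,a)\le2N\xi(\epsilon)$.

Let $m$ be the median of $\tilde F$, and let $f(z)=\ln(1+e^{z-2m})$. This function satisfies $0\le f'\le1$ and $f''-f'=-f'^2$. Denoting by $\langle\cdot\rangle_t$ the Gibbs average over independent pairs $a,b$, Gaussian integration by parts yields

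$$\frac{d}{dt}\overline{f(F_t)}=\frac12\,\overline{f'(F_t)\langle C(a,a)\rangle_t-f'(F_t)^2\langle C(a,b)\rangle_t}\le N\xi(\epsilon).$$

We integrate over $t$, and use $0\le f(z)-(z-2m)_+\le\ln2$ together with $(2F-2m)_+\le(F_1-2m)_++D$. This gives

$$d\ge2\,\overline{(F-m)_+}-\overline{(F'+F''-2m)_+}-\ln2-N\xi(\epsilon). \tag{11}$$

Let $Y$ and $Y'$ be independent copies of $\tilde F-m$. Since $2\,\overline{(\eta-\gamma)_+}=\overline{|\eta-\gamma|}\le\pi/\sqrt6$, we have

$$2\,\overline{(F-m)_+}\ge2\,\overline{Y_+}-\pi/\sqrt6 .$$

Jensen's inequality gives $\overline{(F'+F''-2m)_+}\le\overline{(Y+Y')_+}$.

Now $Y_++Y'_+-(Y+Y')_+$ equals $\min(|Y|,|Y'|)$ when the two signs differ, and vanishes otherwise. The variable $Y$ has median zero, and by (A2) its density is at most $1/\Sigma_N$. Therefore

$$2\,\overline{Y_+}-\overline{(Y+Y')_+}=2\int_0^\infty{\rm Prob}(Y>t)\,{\rm Prob}(Y<-t)\,dt\ge2\int_0^{\Sigma_N/2}\left(\frac12-\frac t{\Sigma_N}\right)^2dt=\frac{\Sigma_N}{12}.$$

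As $\ln2+\pi/\sqrt6<2$, Eq. (11) becomes our second main inequality:

$$\boxed{\;-\ln{\cal P}^{typ}(A)\ge\frac{\Sigma_N}{12}-2-N\xi(\epsilon)\qquad\text{for }A\subset[-\epsilon,\epsilon]\;} \tag{12}$$

### C. Relation between the exponents $\theta$ and $\mu$

For Ising models of the class (MF) with $N$ even, the two inequalities give

$$\frac{\Sigma_N}{12}-2\le-\ln{\cal P}^{typ}(0)\le32\,\Sigma_N\ln\frac2{{\cal P}^{av}(0)} . \tag{13}$$

Suppose that $\Sigma_N=N^{\mu+o(1)}$ with a fluctuation exponent $\mu>0$. The exponent of Eq. (1) at $q=0$ then always satisfies $\theta\ge\mu$. It satisfies $\theta=\mu$ whenever the averaged distribution decays no faster than a power of $N$, which is the behavior predicted in [1].

We may also divide Eq. (12) by $\beta$ and let $\beta\to\infty$ at fixed $N$. Let $E^{min}_{\cal J}(n)$ be the minimal energy needed to flip $n$ spins from the ground state. The ground state and its best excitation with $n=N/2$ form an orthogonal pair, so

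$$\overline{E^{min}_{\cal J}(N/2)}\ge\frac1{12}\sqrt{{\rm Var}(E^{GS}_{\cal J})} . \tag{14}$$

## IV. Fully connected Spherical Spin-Glass model

In the spherical model [16], $X(S)=\frac\beta2\,S\cdot JS$, where $J$ is a GOE matrix with $\overline{J_{ij}^2}=(1+\delta_{ij})/N$ and eigenvalues $\lambda_1>\lambda_2>\dots$. We fix $0<T=1/\beta<1$ and $|q|<q_{EA}=1-T$. By symmetry we may take $q\ge0$. Error terms in this section are understood in probability over $J$.

### A. Gibbs measure in each sample

In the eigenbasis of $J$, write

$$s=S/\sqrt N=(r\cos\vartheta,\;r\sin\vartheta,\;\hat s),\qquad r^2=1-|\hat s|^2 .$$

Under $dS$, the vector $\hat s=(s_3,\dots,s_N)$ is uniform in the unit ball, and $\vartheta$ is an independent uniform angle. Define

$$L=\frac{\beta N}2(\lambda_1-\lambda_2),\qquad a_i=\frac1{\beta N(\lambda_2-\lambda_i)}\quad(i\ge3).$$

Then $X=\beta N\lambda_2/2+Ls_1^2-\sum_{i\ge3}s_i^2/(2a_i)$. The Gibbs measure is therefore exactly

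$$z^{-1}\,{\bf 1}_{|\hat s|\le1}\,e^{Ls_1^2}\,d{\mathbb Q},$$

where $z$ is the normalization. Under ${\mathbb Q}$, the angle is uniform and the $s_i$, $i\ge3$, are independent centered Gaussian variables of variances $a_i$.

By Appendix C, $L=O(N^{1/3})$, $\sum a_i\to T$ and $\sum a_i^2=o(N^{-1/2})$. Hence

$${\mathbb Q}\left[e^{-L|\hat s|^2}\right]=\prod_{i\ge3}(1+2La_i)^{-1/2}\le e^{-L\sum a_i+L^2\sum a_i^2}=e^{-LT+o(N^{1/3})} . \tag{15}$$

For two independent copies and any fixed $\epsilon>0$, Chebyshev's inequality shows that the event

$$\big||\hat s|^2-T\big|\le\epsilon,\qquad\big||\hat s'|^2-T\big|\le\epsilon,\qquad|\hat s\cdot\hat s'|\le\epsilon \tag{16}$$

has ${\mathbb Q}\otimes{\mathbb Q}$-probability tending to one.

We bound $z$ from above using $s_1^2\le1-|\hat s|^2$ and Eq. (15). We bound it from below by imposing $|\vartheta|\le\epsilon$ and the first condition of Eq. (16), with $\epsilon$ arbitrarily small. The result is

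$$\ln z=Lq_{EA}+o(N^{1/3}). \tag{17}$$

### B. Overlap distribution in each sample

The quantity $z^2{\cal P}_{\cal J}(q)$ is the ${\mathbb Q}\otimes{\mathbb Q}$-integral of $e^{L(s_1^2+s_1'^2)}$ over the region $|\hat s|,|\hat s'|\le1$, $|s\cdot s'-q|\le1/N$.

For the upper bound, consider the $N$ vectors $w^j=s\cos(2\pi j/N)+s'\sin(2\pi j/N)$. On this region they satisfy $|w^j|^2\le1+q+1/N$. For at least one $j$ we have $(w^j_1)^2\ge(s_1^2+s_1'^2)\cos^2(\pi/N)$, and thus

$$s_1^2+s_1'^2\le1+q-|\hat w^j|^2+O(1/N).$$

Each $\hat w^j$ has the same Gaussian law as $\hat s$. Summing over $j$ and using Eq. (15), we find

$$z^2{\cal P}_{\cal J}(q)\le e^{L(q_{EA}+q)+o(N^{1/3})}.$$

For the lower bound, we restrict to the event of Eq. (16). Since $q<q_{EA}$, for small $\epsilon$ there is an angle $\omega\in(0,\pi)$ such that $rr'\cos\omega+\hat s\cdot\hat s'=q$. It satisfies $\cos\omega=q/q_{EA}+O(\epsilon)$.

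We then require $|\vartheta-\omega/2|\le1/(2N)$ and $|\vartheta'+\omega/2|\le1/(2N)$, which has probability $(2\pi N)^{-2}$. The overlap constraint now holds, and

$$s_1^2+s_1'^2=q_{EA}(1+\cos\omega)+O(\epsilon+1/N)=q_{EA}+q+O(\epsilon+1/N).$$

Since $\epsilon$ is arbitrary, the two bounds match. With Eq. (17) we obtain

$$-\ln{\cal P}_{\cal J}(q)=\frac{\beta N}2(\lambda_1-\lambda_2)(1-T-|q|)+o(N^{1/3}). \tag{18}$$

### C. Typical overlap distribution

Let $v$ be the limit in law of $N^{2/3}(\lambda_1-\lambda_2)$. Eqs. (18) and (8) force $d=O(N^{1/3})$. Eq. (9) then makes $D/N^{1/3}$ uniformly integrable, so that

$$\lim_{N\to\infty}N^{-1/3}\ln P^{typ}(q)=-\frac\beta2\,\overline v\,(1-T-|q|)\qquad\text{for }|q|<1-T. \tag{19}$$

This confirms the exponent and the random variable found in [1], but not the profile, which tends to $1-|q|$ as $T\to0$. The profile $1-q^2$ results from keeping one copy in the ground state. It is cheaper to rotate both copies, by opposite angles $\pm\omega/2$.

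## V. Fully connected Sherrington-Kirkpatrick model

We now take $X(S)=\beta N^{-1/2}\sum_{i<j}g_{ij}S_iS_j$, with Ising spins and fixed $\beta>1$. Adding a spin-independent Gaussian term of variance $\beta^2/2$ leaves the Gibbs measure unchanged and places the model in the class (MF), with $\xi(q)=\beta^2q^2/2$. By (B1), $\Sigma_N/N^{1/6}$ has a finite positive limit. The constants below may depend on $\beta$.

### A. Exponent of the typical overlap distribution

We apply Eq. (12) with $\epsilon=cN^{-5/12}$, for which $N\xi(\epsilon)=\frac12\beta^2c^2N^{1/6}$. For $c>0$ small enough and all large $N$,

$$\boxed{\;{\cal P}^{typ}(q)\le e^{-cN^{1/6}}\qquad\text{for all admissible }|q|\le cN^{-5/12}\;} \tag{20}$$

This decay also holds sample by sample. By Eq. (8), the probability that $-\ln{\cal P}_{\cal J}(q)\le tN^{1/6}$ is at most $4t/c+o(1)$.

In the other direction, fix $k>0$ and let ${\cal E}_N$ be the deterministic set of overlaps such that ${\cal P}^{av}(q)<N^{-k}/(N+1)$. Since there are $N+1$ admissible values, Eq. (10) gives

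$$\boxed{\;{\cal P}^{typ}(q)\ge e^{-C_kN^{1/6}\ln N}\quad\text{for all }q\notin{\cal E}_N,\qquad{\cal P}^{av}({\cal E}_N)\le N^{-k}\;} \tag{21}$$

By (B2) and (B3), every fixed interval of positive length inside $(-q_{EA},q_{EA})$ has an averaged weight bounded away from zero. Eq. (21) therefore applies to all but a fraction $O(N^{-k})$ of this weight. Two conclusions follow.

(a) Eq. (1) with $\theta>1/6$ and $\phi$ bounded away from zero cannot hold uniformly on any such interval. This excludes $\theta=1/3$ and $\theta\simeq0.31$.

(b) If $-\ln P^{typ}(q)=N^{\theta+o(1)}$ uniformly in a neighborhood of $q=0$, then $\theta=1/6$.

The exclusion of $\theta=1/3$ does not need the sharp variance of [11]. The bounds of [10] alone give Eq. (21) with $7/30$ in place of $1/6$.

### B. Cumulative overlap distribution

Let $x(q)$ be the Parisi mass of $[0,q]$, and let $I_{\cal J}(q_0)$ be the weight of $|q|\le q_0$, where $0<q_0<q_{EA}$. By (B3) and (B4), $I_{\cal J}(q_0)$ converges in law to $1-\sum_kw_k^2$, where $(w_k)$ has the Poisson-Dirichlet law $PD(x,0)$ with $x=x(q_0)$.

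Since $p\to x>0$, Eq. (7) bounds $d$, and Eq. (9) shows that $\ln I_{\cal J}(q_0)$ is uniformly integrable. Hence

$$\lim_{N\to\infty}\ln I^{typ}(q_0)=\overline{\ln\Big(1-\sum_kw_k^2\Big)}\ge-\frac6{x(q_0)} . \tag{22}$$

The typical cumulative distribution thus converges to the positive value predicted by the replica theory.

### C. Typical weight of a narrow window

Let $A=\{q_1<|q|\le q_2\}$ with $0<q_1<q_2<q_{EA}$, and set $x=x(q_1)$ and $\delta=x(q_2)-x$. By (B3) and (B4), ${\cal P}_{\cal J}(A)$ converges in law to

$$\frac{\sum_ku_k^2B_k}{\left(\sum_ku_k\right)^2}.$$

Here $(u_k)$ is a Poisson process of intensity $xu^{-1-x}du$. The $B_k$ are independent of it and of each other, and are distributed as $B=1-\sum_j\rho_j^2$, where $(\rho_j)$ has law $PD(x+\delta,-x)$. The logarithm of ${\cal P}_{\cal J}(A)$ is uniformly integrable, as in the previous subsection.

The exponential formula for Poisson processes gives

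$$\overline{e^{-t\sum u_k}}=e^{-\Gamma(1-x)t^x},\qquad\overline{e^{-t\sum u_k^2B_k}}=e^{-\Gamma(1-x/2)\,\overline{B^{x/2}}\,t^{x/2}} .$$

If $\overline{e^{-tU}}=e^{-bt^\alpha}$, the identity $\ln U=\int_0^\infty(e^{-t}-e^{-tU})\,dt/t$ gives $\overline{\ln U}=(\ln b+\gamma)/\alpha-\gamma$. Applying this to both sums yields the exact limit

$$\lim_{N\to\infty}{\cal P}^{typ}(A)=e^\gamma\left[\frac{\Gamma(1-x/2)}{\Gamma(1-x)}\;\overline{B^{x/2}}\right]^{2/x}. \tag{23}$$

A size-biased pick $V$ from $(\rho_j)$ has the density

$$\frac{\Gamma(1-x)}{\Gamma(1-x-\delta)\,\Gamma(\delta)}\,V^{-x-\delta}(1-V)^{\delta-1},$$

and it satisfies $2V(1-V)\le B\le2(1-V)$. Since $1/\Gamma(\delta)$ is of order $\delta$, so is $\overline{B^{x/2}}$. We conclude that

$$\boxed{\;c\,\delta^{2/x(q_1)}\le\lim_{N\to\infty}{\cal P}^{typ}(A)\le C\,\delta^{2/x(q_1)},\qquad\lim_{N\to\infty}{\cal P}^{av}(A)=\delta\;} \tag{24}$$

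The constants are uniform for $q_1,q_2$ in a compact subset of $(0,q_{EA})$.

Finally, the typical weight is superadditive over disjoint sets. Indeed, $e^{\overline{\ln U}}$ is the infimum of the linear functionals $\overline{Ue^\varphi}$ over variables $\varphi$ of mean zero.

Cut $A$ into $n$ windows of equal Parisi mass. Since $2/x>2$, Eq. (24) gives $\limsup_N\sum_{q\in A}{\cal P}^{typ}(q)\le C/n$. The region $|q|\le q_1$ contributes at most its averaged weight $x(q_1)+o(1)$. Letting $n\to\infty$ and then $q_1\to0$, we obtain

$$\lim_{N\to\infty}\sum_{|q|\le q_2}{\cal P}^{typ}(q)=0\qquad\text{for every }q_2<q_{EA}. \tag{25}$$

The decay of $P^{typ}(q)$ observed in [1] is thus real in this integrated sense, and it takes place in a phase with full replica symmetry breaking.

## VI. Conclusion

We have compared the cost of an overlap constraint with the sample-to-sample fluctuations of the free-energy, with the following results.

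(i) In Gaussian spin-glasses, the mean cost is at most $32\Sigma_N\ln(2/{\cal P}^{av})$. In even mean-field models, the mean cost of zero overlap is at least $\Sigma_N/12-O(1)$.

(ii) In the spherical model, Eq. (1) holds for all $0<T<1$ and $|q|<1-T$, with $\theta=1/3$ and $\phi(q)\propto1-T-|q|$.

(iii) In the SK model, $P^{typ}(0)$ decays at least as fast as $e^{-cN^{1/6}}$, and $1/6$ is the only exponent compatible with Eq. (1) around $q=0$. The typical weights of fixed windows have the positive limits of Eqs. (22) and (23).

Two points remain open for the SK model. At the single value $q=0$, the equality $-\ln P^{typ}(0)=N^{1/6+o(1)}$ follows from Eq. (13) if ${\cal P}^{av}(0)\ge e^{-N^{o(1)}}$. Both the droplet and the replica theories predict this condition, but we have not proved it. At fixed $q\ne0$, we do not claim that Eq. (21) is sharp, and Eq. (24) suggests a much slower decay.

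For numerical studies, Eq. (25) shows that a decay of $P^{typ}(q)$ is not by itself evidence for the droplet theory. The cumulative distribution does discriminate between the two theories. By Eq. (7), its typical value tends to zero if and only if its averaged value does, in any dimension.

## Appendix A: Reminder on convexity results

**(A1)** If $f(g,t)$ is jointly log-concave, then $\int f(g,t)\,dg$ is log-concave in $t$ [17].

**(A2)** Let $Y$ be a real variable with a log-concave density and standard deviation $\Sigma$. Its density is at most $1/\Sigma$, and ${\rm Prob}(|Y-\overline Y|>t\Sigma)\le e^{1-t}$ ([18], Section 5).

**(A3)** Let $y$ be a convex Lipschitz function of a standard Gaussian vector. Then $\lambda\mapsto\lambda^{-1}\ln\overline{e^{\lambda y}}$, extended by $\overline y$ at $\lambda=0$, is convex. This is Theorem 1 of Chen in [14]. We use only $\lambda\ge0$, a case which goes back to Auffinger and Chen.

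## Appendix B: Reminder on rigorous results for the SK model

These statements concern zero field and fixed $\beta>1$. The first three come from recent preprints, and are used only in Section V.

**(B1)** $N^{-1/3}\,{\rm Var}(\ln Z)$ converges to a finite positive constant [11]. The earlier bounds are $cN^{4/15}\le{\rm Var}(\ln Z)\le CN^{7/15}$ ([10], Theorem 1.4).

**(B2)** The Parisi measure has support $[0,q_{EA}]$ with $q_{EA}>0$, and its only atom is at $q_{EA}$ ([8], Theorem 1.1). Thus $x(q)$ is continuous and strictly increasing on $[0,q_{EA})$, with $x(0)=0$.

**(B3)** The quenched law of $|q|$ converges in distribution, as a random probability measure, to the quenched overlap law of the Ruelle cascade built on the Parisi measure. The mean of this limit is the Parisi measure ([9], Theorems 1.2 and 1.3).

**(B4)** In this cascade, the clusters defined by an overlap larger than $q_1$ have weights of law $PD(x(q_1),0)$. These are the normalized points of the Poisson process of Section V C. At a higher threshold $q_2$, the clusters split independently, with relative weights of law $PD(x(q_2),-x(q_1))$. A size-biased pick from $PD(a,b)$ has law ${\rm Beta}(1-a,a+b)$ [19].

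## Appendix C: Reminder on the edge of the GOE spectrum

The variables $N^{2/3}(\lambda_i-2)$, $i=1,2,3$, converge jointly in law to three almost surely distinct points [20]. In particular $L=O(N^{1/3})$ in probability.

Let $\epsilon=1/100$, and let $\ell_i$ be the quantiles of the semicircle law $\rho_{sc}$, for which $2-\ell_i$ is of order $(i/N)^{2/3}$. With probability tending to one, $|\lambda_i-\ell_i|\le N^{-2/3+\epsilon}$ for all $i$ [21], and $\lambda_2-\lambda_3\ge N^{-2/3-\epsilon}$.

On this event, the indices $3\le i<N^{3\epsilon}$ contribute $O(N^{4\epsilon-1/3})$ to $\sum a_i$ and $O(N^{5\epsilon-2/3})$ to $\sum a_i^2$. The other indices satisfy $\lambda_2-\lambda_i=(2-\ell_i)(1+O(N^{-\epsilon}))$. Therefore

$$\sum_{i\ge3}a_i\to T\int\frac{\rho_{sc}(\lambda)\,d\lambda}{2-\lambda}=T,\qquad\sum_{i\ge3}a_i^2=O(N^{5\epsilon-2/3})=o(N^{-1/2}).$$

## References

[1] C. Monthus and T. Garel, *Typical versus averaged overlap distribution in Spin-Glasses: Evidence for the droplet scaling theory*, arXiv:1306.0423.

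[2] D. S. Fisher and D. A. Huse, Phys. Rev. B 38, 386 (1988).

[3] M. Mézard, G. Parisi, N. Sourlas, G. Toulouse and M. Virasoro, J. Physique 45, 843 (1984).

[4] A. Perret and G. Schehr, arXiv:1506.00245.

[5] B. Landon and P. Sosoe, arXiv:1905.03317.

[6] A. A. Middleton, Phys. Rev. B 87, 220201 (2013).

[7] A. Billoire, A. Maiorano, E. Marinari, V. Martin-Mayor and D. Yllanes, arXiv:1406.1639.

[8] P. Lopatto, *Full replica symmetry breaking in the Sherrington-Kirkpatrick model*, arXiv:2607.11756.

[9] P. M. Aronow and P. Lopatto, *Overlap structure of mixed even p-spin models*, arXiv:2609.17442.

[10] P. M. Aronow and P. Lopatto, *Quantitative Parisi formulas and fluctuations in the Sherrington-Kirkpatrick model*, arXiv:2609.09103.

[11] OpenAI, *The low-temperature Sherrington–Kirkpatrick free-energy limiting law* and *The low-temperature Sherrington–Kirkpatrick fluctuation scale*, preprints of 24 September 2026, github.com/openai/math.

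[12] A. Crisanti, G. Paladin, H.-J. Sommers and A. Vulpiani, J. Phys. I France 2, 1325 (1992); G. Parisi and T. Rizzo, Phys. Rev. Lett. 101, 117205 (2008).

[13] T. Aspelmeier, M. A. Moore and A. P. Young, Phys. Rev. Lett. 90, 127202 (2003); T. Aspelmeier, W. Wang, M. A. Moore and H. G. Katzgraber, arXiv:1606.03990.

[14] A. Auffinger and W.-K. Chen, Commun. Math. Phys. 335, 1429 (2015); W.-K. Chen, arXiv:2311.08351.

[15] D. Slepian, Bell Syst. Tech. J. 41, 463 (1962); J.-P. Kahane, Ann. Sci. Math. Québec 9, 105 (1985).

[16] J. M. Kosterlitz, D. J. Thouless and R. C. Jones, Phys. Rev. Lett. 36, 1217 (1976).

[17] A. Prékopa, Acta Sci. Math. (Szeged) 34, 335 (1973).

[18] L. Lovász and S. Vempala, Random Struct. Algorithms 30, 307 (2007).

[19] J. Pitman and M. Yor, Ann. Probab. 25, 855 (1997); E. Bolthausen and A.-S. Sznitman, Commun. Math. Phys. 197, 247 (1998); J. Pitman, Ann. Probab. 27, 1870 (1999).

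[20] J. Ramírez, B. Rider and B. Virág, J. Amer. Math. Soc. 24, 919 (2011).

[21] L. Erdős, H.-T. Yau and J. Yin, Adv. Math. 229, 1435 (2012).
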